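\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\as}{\alpha_{\mathrm{s}}}

\title{The Exact Limits of Estimating Satisfiability by Weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boufkhad and Hugel gave sufficient conditions for a local weighting of the
solutions of a CSP (constraint satisfaction problem) to have total weight at
least $1$. They used them to exclude non-trivial cores in random 3-SAT above
density $4.419$. We determine how far both results can go. First we give a
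necessary and sufficient condition on a weight generator, in a class of
weightings that contains theirs. Then we show that the best constant for an
exponential bound on the probability of cores is exactly the satisfiability
threshold $\as$. At $\as$, a core with $0.44n$ assigned variables exists with
probability $e^{-o(n)}$. At any $\alpha<\as$, with high probability some
solution has such a core up to $(\as-\alpha)n/3$ defects. The same argument
gives $\as\geq 32/9>3.555$, improving the lower bound $3.52$ of 2003. Finally
we settle their question on weighting versus ordering. Seeds and dispatchers
never beat the best ordering, but other correct weightings beat it
exponentially once the domain has four values.
\end{abstract}

\noindent\emph{Keywords:} Constraint Satisfaction Problem, Satisfiability,
First Moment Method, Cores

\section{Introduction}

To show that a random CSP instance is unlikely to be satisfiable, one looks for
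a non-negative random variable that has small expectation and is at least $1$
on satisfiable instances. Counting all solutions is wasteful, and there are two
standard remedies. \emph{Ordering} keeps only the solutions that are minimal
among their neighbors. \emph{Weighting} gives each solution a weight computed
from its neighborhood. Boufkhad and Hugel \cite{BH} proved that the weightings
built from what they call seeds and dispatchers are correct. They compared them
with orderings in two special cases and left the general comparison open.

Their application concerns the \emph{cores} of random 3-SAT. The core of a
solution is what remains when unconstrained variables are repeatedly replaced
by $*$ \cite{MMW}. Non-trivial cores are known to exist in random $k$-SAT for
$k\geq9$ \cite{AR}. For $k=3$ the rigorous results we know of are all negative.
Maneva and Sinclair \cite{MS} excluded cores above density $4.453$, and
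\cite{BH} lowered this to $4.419$. Both proofs show that cores of linear size
are exponentially unlikely.

These two numbers have now been overtaken by bounds on satisfiability itself.
Carenini \cite{Car} proved that the threshold $\as$ exists. Vorobyev \cite{Vor}
proved $\as\leq4.268$, and Achlioptas and Vorobyev \cite{AV} proved
$\as<4.26679$. Above $\as$ there are no solutions, hence no cores. It remained
conceivable that a count tailored to cores would give a constant smaller than
$\as$; the possibility of a core-free range below the threshold is raised in
\cite{MS}. On the other side, the best lower bound we know of is
$\as\geq3.52$, obtained by analyzing greedy algorithms \cite{HS,KKL}.

\section{Overview of Results}

We begin with correctness. Theorem \ref{thm:safe} identifies exactly the
generators that may be used freely in a weighting where each variable can look
at the values of the previous ones. A unitary generator qualifies iff the
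weight of a value never increases when more values become allowed. This
contains the theorem of \cite{BH} on seeds and dispatchers. It also provides
correct non-uniform weightings and weightings at any bounded distance, two
extensions asked for in \cite{BH}.

Our main result, theorem \ref{thm:cores}, is the sharp form of the bound
$4.419$. The probability of a core with $0.44n$ assigned variables is
exponentially small at every density above $\as$, and it is not at $\as$. The
first half is known; the second half is new, and shows that no weighting can
push an exponential first moment bound down to $\as$. It is derived from a
statement about typical satisfiable formulas: just below $\as$ they have a
solution with a large core, up to a small proportion of defects. The key
inequality also gives $\as\geq32/9$ (theorem \ref{thm:lower}).

We then compare weighting and ordering:
\begin{itemize}
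\item a unitary generator can beat every ordering iff it is not an average of
orderings (theorem \ref{thm:mixture}). Seeds and dispatchers are always such
averages, which answers the question of \cite{BH} on heterogeneous weightings;
\item with four or more values, some correct weightings are exponentially
better than all orderings (theorem \ref{thm:gap});
\item on average over a set closed under renaming, no correct instance
independent rule based on immediate neighbors beats ordering
(theorem \ref{thm:average}).
\end{itemize}

We fall short of one natural statement. We do \emph{not} prove that cores
without any defect exist with high probability at some density below $\as$.

\section{Framework}

We follow the notation of \cite{BH}. The variables are
$X=\{x_1,\dots,x_n\}$, the domain is a finite set $D$ with $d=|D|\geq2$, and
$S\subseteq D^X$ is the set of solutions of an instance. Every subset of $D^X$
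arises in this way. For $\sigma\in S$, let $A(\sigma,x)$ be the set of values
$a$ such that giving $x$ the value $a$ in $\sigma$ yields a solution.

A \emph{generator} $\omega$ assigns a number $\omega(a,\Delta)\geq0$ to each
pair with $a\in\Delta\subseteq D$. It is \emph{unitary} if
$\sum_{a\in\Delta}\omega(a,\Delta)=1$ for all nonempty $\Delta$. Given one
generator $\omega_x$ for each variable, the weight of $S$ is
\begin{equation}\label{eq:W}
W(S)=\sum_{\sigma\in S}\ \prod_{x\in X}\omega_x\bigl(\sigma(x),A(\sigma,x)\bigr).
\end{equation}
A weighting is \emph{correct} if $W(S)\geq1$ for all nonempty $S$.

A total order $<$ on $D$ gives the generator
$\mu_<(a,\Delta)=\mathbf 1_{a=\min_<\Delta}$. An \emph{ordering} $\prec$ is a
choice of one such order for each variable. In that case \eqref{eq:W} is the
number $M_\prec(S)$ of minimal solutions.

A \emph{seed} is a probability distribution $s$ on $D$, and a
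\emph{dispatcher} is a positive function $\theta$ on $D$. Extending both
additively to sets, the generator of \cite{BH} is
\begin{equation}\label{eq:seed}
\omega(a,\Delta)=s(a)+\frac{\theta(a)}{\theta(\Delta)}\,s(D\setminus\Delta).
\end{equation}
It is called homogeneous if $\theta=s$, and heterogeneous otherwise.

\section{Weighting of Solutions}

\subsection{Safe Generators}

\begin{defn}
For $a\in P\subseteq D$ let
$\omega^-(a,P)=\min\{\omega(a,\Delta):a\in\Delta\subseteq P\}$. The generator
$\omega$ is \emph{safe} if $\sum_{a\in P}\omega^-(a,P)\geq1$ for all nonempty
$P$. It is \emph{monotone} if $\omega(a,\Delta)\geq\omega(a,P)$ whenever
$a\in\Delta\subseteq P$.
\end{defn}

Since $\omega^-\leq\omega$, a unitary generator is safe iff $\omega^-=\omega$,
that is, iff it is monotone. The generators $\mu_<$ and \eqref{eq:seed} are
unitary and monotone.

\begin{defn}
A \emph{sequential weighting} is defined by \eqref{eq:W}, except that the
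generator of $x_i$ may depend on $\sigma(x_1),\dots,\sigma(x_{i-1})$.
\end{defn}

Such a weighting is still computed from $\sigma$ and its neighbors. It need not
be uniform in the sense of \cite{BH,BH2}: two solutions with the same
$\sigma(x)$ and $A(\sigma,x)$ may put different weights on $x$.

\subsection{A Necessary and Sufficient Condition}

\begin{thm}\label{thm:safe}
Let $\mathcal G$ be a family of generators containing all the $\mu_<$. All
sequential weightings with generators in $\mathcal G$ are correct, for all $n$,
iff every member of $\mathcal G$ is safe.
\end{thm}

\begin{proof}
Suppose that all members are safe. We use induction on $n$, the case $n=0$
being trivial. Let $P$ be the set of values taken by $x_1$ in $S$. For $a\in P$
let $S_a$ consist of the solutions with $\sigma(x_1)=a$, seen as valuations of
$x_2,\dots,x_n$. For $i\geq2$ the set $A(\sigma,x_i)$ is the same in $S$ and in
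$S_a$. Moreover $a\in A(\sigma,x_1)\subseteq P$. Hence
\[
W(S)\geq\sum_{a\in P}\omega_{x_1}^-(a,P)\,W(S_a)
\geq\sum_{a\in P}\omega_{x_1}^-(a,P)\geq1 .
\]

Conversely, let $\omega\in\mathcal G$ be unsafe. There are a nonempty $P$ and
sets $a\in\Delta_a\subseteq P$ with $\sum_{a\in P}\omega(a,\Delta_a)<1$. Take
$n=2$ and $S=\{(b,a):a\in P,\ b\in\Delta_a\}$. Use $\omega$ on $x_1$. When
$x_1$ has value $b$, use on $x_2$ an order whose least element is $b$. Since
$(b,b)\in S$ for all $b\in P$, only these solutions can have positive weight.
As $A((b,b),x_1)=\Delta_b$, we get $W(S)=\sum_{b\in P}\omega(b,\Delta_b)<1$.
\end{proof}

Taking for $S$ a connected component of the network of solutions, and using
\eqref{eq:seed}, we recover the correctness theorem of \cite{BH}. For $d=2$ and
$\omega(a,\Delta)=1/|\Delta|$, the inequality $W(S)\geq1$ and its inductive
proof appear in \cite{PPZ}.

\begin{rem}
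The converse concerns the free use of a generator; an unsafe one may be
harmless in a particular position. For instance $A(\sigma,x_n)=P$ at the last
step of the induction, so any unitary generator may be used on $x_n$.
\end{rem}

\begin{rem}
Let $A_r(\sigma,x_i)$ be the set of values taken by $x_i$ in solutions that
agree with $\sigma$ on $x_1,\dots,x_{i-1}$ and differ from it on at most $r$ of
$x_{i+1},\dots,x_n$. The induction works unchanged with $A_r$ in place of
$A=A_0$. This gives correct weightings that look at distance $r+1$. For unitary
monotone generators $W(S)$ is non-increasing in $r$, and equals $1$ when $r=n$.
\end{rem}

\section{Boolean Case: the Best Possible Bound on Non-Trivial Cores}

Let $F(n,\alpha)$ consist of $\lfloor\alpha n\rfloor$ independent clauses, each
uniform among the clauses on three distinct variables. We write w.h.p.\ for
``with probability tending to $1$ as $n\to\infty$''.

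Fix an assignment $\sigma$ and a set $U$ of variables. A clause
\emph{supports $x$ inside $U$} if it has three distinct variables, all in $U$,
and its only true literal is that of $x$. A variable of $U$ with no support
inside $U$ is a \emph{defect} of $U$. Put $U_0=X$, and let $U_{t+1}$ be $U_t$
without its defects. If $\sigma$ is a solution, $U_t$ is the set of variables
not yet starred after $t$ parallel rounds. The set $\bigcap_tU_t$ of assigned
variables of the core is the largest set without defects. We call its
cardinality the \emph{size} of the core.

\begin{thm}\label{thm:cores}
Let $p_n(\alpha)$ be the probability that $F(n,\alpha)$ has a solution whose
core has size at least $0.44n$.
\begin{enumerate}
\item If $0<\alpha<\as$, then w.h.p.\ $F(n,\alpha)$ has a solution and a set
$U$ with $|U|\geq0.44n$ and at most $(\as-\alpha)n/3$ defects.
\item If $0<\delta<1$ and $\as-\delta\leq\alpha\leq\as$, then
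$\liminf\frac1n\ln p_n(\alpha)\geq-\delta\ln(70/\delta)$. In particular
$p_n(\as)=e^{-o(n)}$.
\item If $\alpha>\as$, the probability that $F(n,\alpha)$ has a non-trivial
core is exponentially small.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
$\as\geq32/9$.
\end{thm}

In the proofs we use an auxiliary model. The formula $G(n,\lambda,\mu)$ has a
Poisson number of 3-clauses with mean $\lambda$ and an independent Poisson
number of 2-clauses with mean $\mu$. All literals are independent and uniform
among the $2n$ literals. Let $V$ be the minimum number of violated clauses. We
rely on the following results.

\begin{fact}\label{fact:known}
\leavevmode
\begin{enumerate}
\item For $G(n,\alpha n,0)$, the limit $e(\alpha)=\lim\E V/n$ exists
\cite{BGT}.
\item $e(\alpha)=0$ for $\alpha\leq\as$, and $e(\alpha)>0$ for $\alpha>\as$
(\cite{OAI}; see \cite[Theorem 1.1]{Pan}).
\item $\as<4.26679$ \cite{AV}.
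\end{enumerate}
\end{fact}

Adding a clause changes $V$ by at most $1$. Thus $e$ is $1$-Lipschitz and $V$
is concentrated. We also recall two standard properties of formulas of bounded
density.
\begin{itemize}
\item A sequence of $\lfloor\alpha n\rfloor$ clauses with independent literals
has no repeated variable within a clause with probability bounded away from
$0$. Conditioned on this event it is distributed as $F(n,\alpha)$.
\item For fixed $T$ and $\gamma>0$ there is $\eta>0$ such that, w.h.p., every
set of at most $\eta n$ variables has at most $\gamma n$ variables and clauses
within distance $T$.
\end{itemize}

\subsection{An Inequality for the Backbone}

Let $Q\in[0,1/2]$ be the proportion of the $2n$ literals that are false in
\emph{every} optimal assignment. Thus $2Qn$ variables take the same value in
all optimal assignments; they form the \emph{backbone}. Define
\[
g_\alpha(Q)=-Q+\tfrac32\alpha Q^2-2\alpha Q^3 .
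\]
The next lemma compares $n$ and $n+1$ variables, in the manner of Aizenman,
Sims and Starr \cite{ASS}. This scheme was combined with frozen variables for
random linear equations in \cite{ACGM}. Expressing the cost of a new clause
through the backbone is also central in \cite{BGT,Car}. The point here is that
we assign the extra variable instead of optimizing it, and recover the loss
from the backbone. Only moments of $Q$ then remain.

\begin{lem}\label{lem:backbone}
Fix $\alpha>0$ and $0<\varepsilon\leq1/2$. Let $Q_n$ be the value of $Q$ in
$G(n,\alpha n,\sqrt N)$. As $N\to\infty$,
\[
e(\alpha)\leq\max_{(1-\varepsilon)N\leq n\leq N}\E\,g_\alpha(Q_n)+o(1).
\]
\end{lem}

\begin{proof}
Let $\varphi(n,\lambda,\mu)=\E V$. A new clause increases $V$ iff it is
violated by all optimal assignments, that is, iff each of its literals is false
in all of them. Hence
\begin{equation}\label{eq:derivatives}
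\partial_\lambda\varphi=\E Q^3,\qquad\partial_\mu\varphi=\E Q^2 .
\end{equation}
Put $\mu=\sqrt N$ and $\varphi_n=\varphi(n,\alpha n,\mu)$, and let
$N/2\leq n<N$. In $G(n+1,\alpha(n+1),\mu)$, set $x_{n+1}$ to true. Let $V'$ be
the minimum number of violated clauses under this restriction. We have
$V'\geq V$, and $V'\geq V+1$ if $x_{n+1}$ is false in all optimal assignments.
By symmetry between literals,
\begin{equation}\label{eq:forced}
\E V'\geq\varphi_{n+1}+\E Q_{n+1}.
\end{equation}

Remove the clauses satisfied by $x_{n+1}$ and erase the literal
$\overline{x_{n+1}}$ from the others. What remains consists of independent
Poisson families of uniform clauses on $n$ variables:
\begin{itemize}
\item 3-clauses, with mean
$\alpha(n+1)\bigl(\frac n{n+1}\bigr)^3=\alpha n-2\alpha+O(1/n)$;
\item 2-clauses, with mean
$\bigl(\mu+\frac32\alpha\bigr)\bigl(\frac n{n+1}\bigr)^2
=\mu+\frac32\alpha+O(\mu/n)$;
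\item shorter clauses, with mean $O(\mu/n)$.
\end{itemize}
Therefore
$\E V'=\varphi(n,\alpha n-2\alpha,\mu+\frac32\alpha)+O(N^{-1/2})$.

Shifting the mean $m$ of a Poisson law by $O(1)$ moves it by $O(m^{-1/2})$ in
total variation. So along the segment from $(\alpha n,\mu)$ to
$(\alpha n-2\alpha,\mu+\frac32\alpha)$, the derivatives
\eqref{eq:derivatives} vary by $O(N^{-1/4})$. This is the only purpose of the
$\sqrt N$ extra 2-clauses. We obtain
\[
\E V'=\varphi_n-2\alpha\,\E Q_n^3+\tfrac32\alpha\,\E Q_n^2+O(N^{-1/4}).
\]
Together with \eqref{eq:forced}, this gives
\[
\varphi_{n+1}-\varphi_n\leq\E\,g_\alpha(Q_n)+\E Q_n-\E Q_{n+1}+O(N^{-1/4}).
\]
Sum over $(1-\varepsilon)N\leq n<N$. The terms $\E Q_n-\E Q_{n+1}$ add up to at
most $1/2$. The 2-clauses change $\varphi_n$ by at most $\sqrt N$, so the left
side adds up to $\varepsilon Ne(\alpha)+o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
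We have
\[
g_\alpha(Q)=-Q\Bigl(1-\tfrac9{32}\alpha+2\alpha\bigl(Q-\tfrac38\bigr)^2\Bigr).
\]
For $\alpha=32/9$ this is never positive. Hence $e(32/9)=0$ by lemma
\ref{lem:backbone}, and $\as\geq32/9$ by fact \ref{fact:known}.
\end{proof}

\subsection{From the Backbone to Approximate Cores}

For the rest of this section, supports are always 3-clauses. Call a variable
\emph{$T$-regular} if the clauses that contain a variable at distance at most
$T$ from it form a tree of 3-clauses, each on distinct variables. In
$G(n,\alpha n,O(\sqrt n))$ and for fixed $T$, w.h.p.\ all but $o(n)$ variables
are $T$-regular. The following rearrangement is folklore in the study of
whitening (see e.g.\ \cite{BDSZ}).

\begin{lem}\label{lem:flip}
Let $\sigma$ be any assignment and let $x\notin U_T$ be $T$-regular. Some
assignment differs from $\sigma$ at $x$ and satisfies every clause that
$\sigma$ satisfies.
\end{lem}

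\begin{proof}
Write $h(y)=t$ when $y\in U_t\setminus U_{t+1}$, so that $h(x)<T$. We grow a
set $B$ from $\{x\}$. For each $y\in B$, consider each clause whose only true
literal is that of $y$. This clause does not support $y$ inside $U_{h(y)}$, so
it contains another variable $z$ with $h(z)<h(y)$. Add one such $z$ to $B$, as
the child of $y$ through this clause.

The literal of $z$ in that clause is false, so the children of $z$ come from
other clauses. The construction therefore moves away from $x$ in the tree, and
it stops before depth $T$. In particular two variables of $B$ share a clause
only when they are parent and child through it.

Flip all variables of $B$. A clause containing a parent and its child is now
satisfied by the child. Consider a clause satisfied by $\sigma$ that contains
exactly one variable of $B$. It has a true literal outside $B$, since otherwise
it would have produced a child.
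\end{proof}

For a formula on $N$ variables, let $K$ be the minimum of
\[
(\text{number of clauses violated by }\sigma)+(\text{number of defects of }U)
\]
over all $\sigma$ and all $U$ with $|U|\geq0.4405N$. Given $\sigma$ and $U$, a
clause can be violated or can support one variable, but not both. So adding a
clause changes $K$ by at most $1$.

\begin{lem}\label{lem:approx}
In $G(N,\as N,0)$ we have $K/N\to0$ in probability.
\end{lem}

\begin{proof}
Let $0<\varepsilon<0.001$ and $\alpha=\as+\varepsilon$. By fact
\ref{fact:known}, $\alpha<4.27$ and $0<e(\alpha)\leq\varepsilon$. For
$Q\leq0.2205$ we have
\[
\alpha Q\bigl(\tfrac32-2Q\bigr)\leq4.27\times0.2205\times1.059<1,
\]
so $g_\alpha(Q)\leq0$. Also $g_\alpha\leq2$ on $[0,1/2]$. By lemma
\ref{lem:backbone}, for every large $N$ there is
$n\in[(1-\varepsilon)N,N]$ such that
$\Pr(Q_n>0.2205)\geq e(\alpha)/3$.

Let $T=\lceil1/\varepsilon\rceil$. With probability at least $e(\alpha)/4$, the
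formula $G(n,\alpha n,\sqrt N)$ has the following three properties: its
backbone has more than $0.441n$ variables, $V\leq2\varepsilon N$, and all but
$o(n)$ variables are $T$-regular. Take an optimal assignment $\sigma$. By lemma
\ref{lem:flip}, every $T$-regular variable of the backbone lies in $U_T$. Hence
$|U_T|\geq0.441n-o(n)\geq0.4405N$. Choose $t<T$ with
$|U_t\setminus U_{t+1}|\leq n/T$. The set $U_t$ contains $U_T$ and has at most
$\varepsilon N$ defects.

We can turn this formula into a copy of $G(N,\as N,0)$. Delete the 2-clauses,
thin the 3-clauses to mean $\as N(n/N)^3$, and add the clauses that meet the
other $N-n$ variables. W.h.p.\ this changes $O(\varepsilon N)$ clauses. So
there is an absolute constant $C$ such that, for large $N$,
\[
\Pr(K\leq C\varepsilon N)\geq e(\alpha)/5 .
\]
The variance of $K$ is $O(N)$ by the Efron--Stein inequality for Poisson
processes. It follows that $\E K\leq C\varepsilon N+O(\sqrt N)$, and
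$\varepsilon$ is arbitrary.
\end{proof}

\subsection{Removing the Violated Clauses}\label{sub:removing}

We now need a true solution that keeps an approximate core. Let the clauses of
$G(n,\as n,0)$ arrive as a Poisson process of rate $1$ during the interval
$[-\beta n,H]$, where $0<\beta<\as$ and $H=(\as-\beta)n$. Those arriving before
time $0$ are \emph{early}. Fix two real numbers $u$ and $v$.

\begin{defn}
A \emph{candidate of order $r$} is a triple $(R,\sigma,U)$ where:
\begin{itemize}
\item $R$ is a set of at most $r$ removed variables;
\item $\sigma$ is an assignment of $X\setminus R$;
\item $U\subseteq X\setminus R$ has at least $u$ elements, and has at most $v$
defects when only early clauses count as supports.
\end{itemize}
It is \emph{alive} at time $\tau\in[0,H]$ if $\sigma$ satisfies all clauses
that avoid $R$ and have arrived by time $\tau$. Let $L_r$ be the supremum of
the times at which some candidate of order $r$ is alive, with
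$\sup\emptyset=0$.
\end{defn}

\begin{lem}\label{lem:deletion}
$\E(L_r-L_0)\leq Cn^{4/5}r^{1/5}$, where $C$ is an absolute constant.
\end{lem}

Without the set $U$, this is the deletion estimate of \cite{OAI}, which builds
on \cite{Car} and is presented in \cite{Pan}. The same strategy works with $U$.
We give a full proof in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:cores}]
\emph{Item 1.} Put $u=0.44n$ and $v=(\as-\alpha)n/3$. Since $\as>3$, we can
choose $0<\beta<\alpha$ with $1-\beta/\as<(\as-\alpha)/3$. Let $\eta>0$ be
small. By lemma \ref{lem:approx}, w.h.p.\ the whole formula has a pair
$(\sigma,U)$ with $|U|\geq0.4405n$ and at most $\eta n$ violated clauses and
defects. Choose this pair, and one support for each supported variable of $U$,
without looking at the arrival times. Then w.h.p.\ at most
$(1-\beta/\as)n+o(n)$ of the chosen supports fail to be early.

Let $R$ contain one variable of each violated clause. The number of clauses
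meeting $R$ is w.h.p.\ at most $\gamma n$, where $\gamma\to0$ as $\eta\to0$.
Thus $U\setminus R$ has at least $(0.4405-\eta)n$ elements. With respect to
early clauses it has at most $(1-\beta/\as+\eta+\gamma+o(1))n$ defects. For
small $\eta$ we have found a candidate of order $\lfloor\eta n\rfloor$ that is
alive at time $H$.

Put $\tau=H-(\as-\alpha)n/2$. Lemma \ref{lem:deletion} and Markov's inequality
give
\[
\Pr(L_0\leq\tau)\leq\frac{2C\eta^{1/5}}{\as-\alpha}+o(1).
\]
Since $\eta$ is arbitrary, w.h.p.\ a candidate of order $0$ is alive at time
$\tau$. W.h.p.\ the first $\lfloor\alpha n\rfloor$ clauses include all early
clauses and have all arrived by time $\tau$. This candidate then satisfies
them, and its set $U$ has at most $v$ defects. Conditioning on the absence of
repeated variables gives the claim for $F(n,\alpha)$.

\emph{Item 2.} Apply item 1 to the first $\lfloor(\alpha-\delta)n\rfloor$
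clauses. W.h.p.\ we get a solution $\sigma$ and a set $U$ with $|U|\geq0.44n$
and $j\leq2\delta n/3$ defects. There remain $\delta n+O(1)$ independent
clauses. Each supports a prescribed defect inside $U$ with probability
\[
\binom{|U|-1}{2}\Big/\,8\binom n3\ \geq\ \frac1{20n}
\]
for large $n$. We ask that the first $j$ of them support the $j$ defects, in
any order, and that $\sigma$ satisfies all the others. This has probability at
least
\[
\frac{j!}{(20n)^j}\Bigl(\frac78\Bigr)^{\delta n+1}
\geq\frac78\Bigl(\frac{\delta}{20e}\cdot\frac78\Bigr)^{\delta n}
\geq\frac78\Bigl(\frac\delta{70}\Bigr)^{\delta n}.
\]
On this event $\sigma$ is a solution and $U$ has no defect, so the core of
$\sigma$ contains $U$. For $\alpha=\as$ we may let $\delta\to0$.

\emph{Item 3.} This is a known consequence of fact \ref{fact:known}. We have
$e(\alpha)>0$, so by the bounded differences inequality even satisfiability is
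exponentially unlikely.
\end{proof}

\begin{cor}\label{cor:barrier}
Let $Z\geq0$ be any random variable that is at least $1$ whenever $F(n,\as)$
has a core of size at least $0.44n$. Then $\E Z\geq e^{-o(n)}$.
\end{cor}

This follows from item 2 and Markov's inequality. It applies to the weighted
counts of \cite{MS,BH} and to any refinement of their weights, local or not.

\begin{cor}\label{cor:rounds}
For every $T$ there is $\varepsilon>0$ such that, for
$\as-\varepsilon<\alpha<\as$, w.h.p.\ $F(n,\alpha)$ has a solution in which at
least $0.43n$ variables are unstarred after $T$ rounds.
\end{cor}

\begin{proof}
Take $\sigma$ and $U$ from item 1. By induction on $t$, a variable of
$U\setminus U_t$ is within distance $t$ of a defect of $U$. For small
$\varepsilon$, w.h.p.\ at most $0.01n$ variables are within distance $T$ of the
defects.
\end{proof}

\section{Weighting versus Ordering}

\subsection{Averages of Orderings}

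\begin{defn}
A generator is a \emph{mixture} if it is a convex combination of the
generators $\mu_<$.
\end{defn}

In the theory of stochastic choice, mixtures are the random utility models and
monotonicity is called regularity. Block and Marschak \cite{BM} found linear
inequalities satisfied by mixtures, and Falmagne \cite{Fal} proved that they
are sufficient. The random order in the next proof is a variant of Luce's model
\cite{Luce}.

\begin{lem}\label{lem:luce}
Every generator \eqref{eq:seed}, homogeneous or not, is a mixture.
\end{lem}

\begin{proof}
Draw the least value according to $s$. Order the other values by independent
exponential variables with rates $\theta(b)$. A value $a\in\Delta$ can be the
minimum of $\Delta$ in two ways. Either it is drawn first, or the first value
lies outside $\Delta$ and $a$ has the smallest exponential variable in
$\Delta$. The total probability is \eqref{eq:seed}.
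\end{proof}

\begin{thm}\label{thm:mixture}
\leavevmode
\begin{enumerate}
\item If every $\omega_x$ is a mixture, then for every $S$ there is an ordering
with $M_\prec(S)\leq W(S)$. This holds in particular for all seeds and
dispatchers.
\item If a unitary generator $\omega$ is not a mixture, then there are a set
$S$ and a correct weighting such that $W(S)<M_\prec(S)$ for every ordering
$\prec$. The weighting uses $\omega$ on one variable and orders on all the
others.
\end{enumerate}
\end{thm}

\begin{proof}
For item 1, draw the orders of the variables independently from their
mixtures. Each term of \eqref{eq:W} is the probability that $\sigma$ is
minimal. Hence $W(S)=\E M_\prec(S)$.

For item 2, separate $\omega$ from the convex hull of the $\mu_<$ by a linear
form with rational coefficients. All these generators are unitary, so adding a
constant to the coefficients does not affect the separation. We may therefore
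take them non-negative and, after scaling, integers. We obtain a list of pairs
$(a_k,\Delta_k)$, $1\leq k\leq m$, possibly with repetitions, such that
\begin{equation}\label{eq:separation}
1+\sum_k\omega(a_k,\Delta_k)<\sum_k\mu_<(a_k,\Delta_k)
\quad\text{for every order }<.
\end{equation}

Name two values of $D$ as $0$ and $1$. Take variables $x$, $y_1,\dots,y_m$,
$z_1,\dots,z_m$, and write $e_k$ for the $k$-th unit vector. Let $S$ consist of
the following valuations of $(x,y,z)$:
\[
(b,0,0)\ \ (b\in D),\qquad
(b,e_k,0)\ \ (b\in\Delta_k\setminus\{a_k\}),\qquad
(b,e_k,e_k)\ \ (b\in\Delta_k).
\]
Use $\omega$ on $x$, and orders with $0<1$ on the other variables. This
weighting is correct by the first remark after theorem \ref{thm:safe}, with $x$
placed last.

The solution $(a_k,e_k,e_k)$ has neighbors only through $x$, and its set of
allowed values for $x$ is $\Delta_k$. Every other solution with $y\neq0$ has a
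smaller neighbor through some $y_k$ or $z_k$, so its weight is $0$. The
solutions $(b,0,0)$ have total weight $1$. Thus $W(S)$ is the left side of
\eqref{eq:separation}.

Now take any ordering, and let $<$ be its order for $x$. The solution
$(a_k,e_k,e_k)$ is minimal iff $\mu_<(a_k,\Delta_k)=1$. So $M_\prec(S)$ is at
least the right side of \eqref{eq:separation}.
\end{proof}

\subsection{Four Values: Weighting Can Be Exponentially Better}

\begin{thm}\label{thm:gap}
If $d\leq3$, every unitary safe generator is a mixture. If $d\geq4$, then for
every $j$ there are a set $S$ on $61j$ variables and a weighting by unitary
safe generators such that
\[
W(S)\leq(39/40)^j\min_\prec M_\prec(S).
\]
\end{thm}

\begin{proof}
The first assertion is classical \cite{BM}. It is clear for $d=2$. For $d=3$,
give the order $a<b<c$ the probability
$\omega(b,\{b,c\})-\omega(b,D)\geq0$. By unitarity, $a$ comes first with
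probability $\omega(a,D)$. Then $b$ precedes $c$ with probability
$\omega(b,\{b,c\})$, as required.

For $D=\{1,2,3,4\}$, let $\omega(a,\Delta)=1/|\Delta|$ except on the sets
$123$ and $124$. On these two sets give weight $1/2$ to the value $1$ and $1/4$
to each other value. This generator is unitary and monotone. For larger $D$,
apply it to $\Delta\cap\{1,2,3,4\}$ when this set is nonempty, giving weight
$0$ to the other values, and use uniform weights otherwise. It remains unitary
and monotone.

Consider the six pairs
\[
(1,12),\quad(2,123),\quad(3,123),\quad(2,124),\quad(4,124),\quad(1,1234).
\]
The sum of $\omega$ over them is $7/4$. The sum of $\mu_<$ over them is
\[
2+\mu_<(1,12)-\mu_<(1,123)-\mu_<(1,124)+\mu_<(1,1234)
=2+\mathbf 1_{1<2}\mathbf 1_{3<1}\mathbf 1_{4<1}\geq2,
\]
where the indicators refer to the order $<$. Take five copies of this list, so
that $m=30$. The construction in theorem \ref{thm:mixture} gives a set on $61$
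variables with $W=39/4$ and $M_\prec\geq10$ for every ordering. Both $W$ and
$\min_\prec M_\prec$ are multiplicative under Cartesian products, so we take
the product of $j$ copies.
\end{proof}

\subsection{Instance Independent Case: Ordering Is Optimal on Average}

A set of instances is \emph{closed under renaming} if it is stable under
permuting the values of each variable separately. On such sets, \cite{BH}
showed that unitary instance independent generators give the same average as
orderings. Their renaming argument also yields a lower bound for much more
general rules. A \emph{local rule} gives each solution the weight
$w(\sigma,B)\geq0$, where $B=\prod_xA(\sigma,x)$ and $w$ is an arbitrary
function. It need not be a product over the variables.

\begin{thm}\label{thm:average}
Let $\mathcal F$ be a finite set of instances closed under renaming, and let
$S_F$ be the set of solutions of $F$. For every correct local rule and every
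ordering, both independent of the instance,
\[
\sum_{F\in\mathcal F}W(S_F)\geq\sum_{F\in\mathcal F}M_\prec(S_F).
\]
\end{thm}

\begin{proof}
Let $B=\prod_x\Delta_x$ be a nonempty box and $\sigma\in B$. Count the
instances $F\in\mathcal F$ of which $\sigma$ is a solution with
$A(\sigma,x)=\Delta_x$ for all $x$. Transposing values inside each $\Delta_x$
shows that this number does not depend on $\sigma\in B$; call it $\nu(B)$.
Correctness for $S=B$ gives $\sum_{\sigma\in B}w(\sigma,B)\geq1$. So the left
side is at least $\sum_B\nu(B)$. An ordering selects exactly one point of each
box, so the right side equals $\sum_B\nu(B)$.
\end{proof}

\section{Conclusion and Perspectives}

Safety is the exact condition for the free use of a generator, and being a
mixture is the exact condition for a unitary generator never to beat ordering.
For random 3-SAT, the sequence of exponential bounds on cores that began with
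$4.453$ and $4.419$ ends at $\as$, and we now have $32/9\leq\as<4.26679$.

The main question left open is whether the defects in theorem \ref{thm:cores}
can be removed altogether: do non-trivial cores exist w.h.p.\ just below $\as$?
Corollary \ref{cor:rounds} shows that no fixed number of rounds makes all cores
trivial there. It does not exclude that a few defects eventually cause every
variable to be starred. It would also be interesting to sharpen lemma
\ref{lem:backbone}. We used nothing about the law of $Q$, and any information
keeping it away from $3/8$ should raise the bound $32/9$.

\appendix
\section{Proof of Lemma \ref{lem:deletion}}

Throughout, $C$ denotes absolute constants and $n\geq2$.

\subsection{Removing a Prescribed Variable}

Fix $r$ and a variable $x$. Let $\mathcal H$ be the process of clauses that do
not contain $x$. Let $L^x_r$ be defined like $L_r$, with the same $u$ and $v$,
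for the variables $X\setminus\{x\}$ and the process $\mathcal H$. We claim that
\begin{equation}\label{eq:tail}
\Pr(L_r^x-L_r\geq t)\leq Ct^{-5/4}\qquad\text{for all }t>0 .
\end{equation}
We may assume that $t$ is large and that $t\leq H\leq5n$.

For $b\in\{0,1\}$, take all clauses containing $x$ that are not satisfied by
$x=b$, and erase $x$ from them. Call this list $Y_b$. For a list $Y$ of clauses
on $X\setminus\{x\}$, let $L(Y)$ be the value of $L_r^x$ when candidates must
also satisfy the clauses of $Y$ that avoid $R$. A candidate that does so for
$Y_b$ extends to a candidate of the whole formula: set $x=b$ and leave $U$
unchanged. Hence
\[
L_r\geq\max\bigl(L(Y_0),L(Y_1)\bigr).
\]
The lists $Y_0$ and $Y_1$ have the same law, and $Y_0$, $Y_1$, $\mathcal H$ are
independent. Therefore
\begin{equation}\label{eq:square}
\Pr(L_r^x-L_r\geq t)\leq\E\,\psi^2,\qquad
\text{where }\psi=\Pr\bigl(L_r^x-L(Y_0)\geq t\mid\mathcal H\bigr).
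\end{equation}

Put $J=\lceil t^{0.01}\rceil$, $s=t/J$ and $q=t^{-0.32}$. The list $Y_0$
contains a Poisson number of uniform 2-clauses, with mean at most $7$. It
contains a shorter clause with probability $O(1/n)$. So, except with
probability $O(1/t)$, it is an initial segment of a list $C_1,\dots,C_J$ of
independent uniform 2-clauses. Write $\ell_i=L(C_1,\dots,C_i)$, with
$\ell_0=L_r^x$. If such a segment lowers $L_r^x$ by at least $t$, then
$\ell_i-\ell_{i+1}\geq s$ for some $i<J$.

Consider the candidates that satisfy $C_1,\dots,C_i$ in the above sense and are
alive at time $\tau$. When there are some, let $Q_i(\tau)$ be the proportion of
the $2(n-1)$ literals that are assigned and false in all of them. Let
$\mathcal B_i$ be the event that $\ell_i\geq s$ and $Q_i(\ell_i-s/2)\geq q$.

To bound its probability, let $\rho$ be the first time at which this family of
candidates is nonempty and $Q_i\geq q$. It is a stopping time. A later clause
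made of three of these false literals kills the whole family, and such clauses
arrive at rate at least $q^3/8$. On $\mathcal B_i$, none of them arrives during
$(\rho,\rho+s/2)$. Thus
\[
\Pr(\mathcal B_i)\leq e^{-q^3s/16}\leq e^{-t^{0.03}/32}.
\]

If $\ell_i-\ell_{i+1}\geq s$, then $C_{i+1}$ kills the whole family at time
$\ell_i-s/2$. Given $\mathcal H$ and $C_1,\dots,C_i$, this has probability at
most $q^2$ outside $\mathcal B_i$. Summing over $i$,
\[
\psi\leq\frac Ct+Jq^2+\sum_{i<J}\Pr(\mathcal B_i\mid\mathcal H).
\]
Since $Jq^2\leq2t^{-0.63}$, we get
$\E\psi^2\leq Ct^{-1.26}+2J^2e^{-t^{0.03}/32}$. With \eqref{eq:square} this
proves \eqref{eq:tail}.

\subsection{Removing the Best Variables}

Suppose that $L_{r+1}-L_r\geq t>0$. A longest-lived candidate of order $r+1$
then removes exactly $r+1$ variables. Each of these variables $x$ satisfies
$L_r^x\geq L_{r+1}$. By Markov's inequality and \eqref{eq:tail},
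\[
\Pr(L_{r+1}-L_r\geq t)
\leq\min\Bigl(1,\frac{Cn}{r+1}\,t^{-5/4}\Bigr).
\]
Integrating over $t$ gives $\E(L_{r+1}-L_r)\leq C\bigl(n/(r+1)\bigr)^{4/5}$.
Summing these increments proves the lemma. \qed

\end{document}
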